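\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Singular projections and one-point slices]{An elementary self-similar measure with dense rotations, singular projections and one-point slices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Rapaport's theorem that a homogeneous self-similar measure in the plane, with strong separation, an irrational rotation and dimension above $1$, can have singular projections and discrete slices in a residual set of directions. The proof uses expansions in base $8+i$ and needs no Fourier analysis or ergodic theory. It also gives more: in a residual set of directions the projection is injective on the whole attractor, and maps it onto a set of zero length.
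\end{abstract}

\maketitle

\section{Introduction and statement of results}

Fix $0<r<1$ and a rotation $R$ of the plane which has infinite order. Let
\[
\Phi=\{\varphi_{j}(x)=rRx+a_{j}\}_{j\in I}
\]
be a finite iterated function system (IFS) with attractor $K$. Assume the strong separation condition (SSC), that is, that the sets $\varphi_{j}(K)$ are pairwise disjoint. Let $\mu$ be the probability measure on $K$ with
\[
\mu=\frac{1}{|I|}\sum_{j\in I}\varphi_{j}\mu .
\]
For $u$ in the unit circle $S$ put $P_{u}x=\langle x,u\rangle$. This is the orthogonal projection onto $\mathbb{R}u$, once that line is identified with $\mathbb{R}$. The slices $\mu_{u,x}$ are the conditional measures of $\mu$ given $P_{u}$. All we need to know about them is that $\mu=\int\mu_{u,x}\,d\mu(x)$, and that for $\mu$-a.e.\ $x$ the probability measure $\mu_{u,x}$ is carried by the line $P_{u}^{-1}\{P_{u}x\}$.

Suppose that $\dim\mu>1$. For every $u$, the set $P_{u}K$ has dimension $1$ by Peres and Shmerkin \cite{PS}, and so does the measure $P_{u}\mu$ by Hochman and Shmerkin \cite{HS}. By Shmerkin and Solomyak \cite{SS}, $P_{u}\mu$ is absolutely continuous for $u$ outside a set of Hausdorff dimension zero. Rapaport discovered that exceptional directions can nevertheless exist, and can even be typical in the sense of category.

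\begin{thm}[{Rapaport \cite[Theorem 1.1]{R1}}]
\label{T1}One can choose $r$, $R$ and $\Phi$ as above so that $\dim\mu>1$ and, for all $u$ in a dense $G_{\delta}$ subset of $S$, the measure $P_{u}\mu$ is singular and $\mu_{u,x}$ is discrete for $\mu$-a.e.\ $x$.
\end{thm}

The proof in \cite{R1}, which is the only one we know of, starts from a cubic complex Pisot unit, and uses Galois theory to show that the associated rotation has infinite order. An estimate of an infinite product then shows that the Fourier transform of $\mu$ does not decay. Singularity follows from the law of pure types. Discreteness of the slices requires Wiener's theorem on atoms, a differentiation formula for conditional measures, and a zero-one law.

In this note we avoid all of these steps, by choosing a different example and proving a stronger statement about the set $K$. Our tools are Baire's theorem and the density of the orbits of an irrational rotation. We identify $\mathbb{R}^{2}$ with $\mathbb{C}$, and write $\mathcal{L}$ for Lebesgue measure on $\mathbb{R}$. The following result contains Theorem \ref{T1}.

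\begin{thm}
\label{T2}The IFS
\[
\Phi=\Bigl\{ z\mapsto\frac{z+a+bi}{8+i}\::\:a,b\in\{-1,0,1\}\Bigr\}
\]
satisfies the SSC, its rotation has infinite order, and
\[
\dim\mu=\dim_{H}K=\frac{\log81}{\log65}>1 .
\]
Moreover, there is a dense $G_{\delta}$ set $B\subset S$ such that for every $u\in B$,
\begin{enumerate}
\item $P_{u}$ is injective on $K$, and $\mu_{u,x}=\delta_{x}$ for $\mu$-a.e.\ $x$;
\item $\mathcal{L}(P_{u}K)=0$, and $P_{u}\mu$ is singular.
\end{enumerate}
\end{thm}

The projection $P_{u}$ is called dimension conserving for $\mu$ if $\dim_{H}P_{u}\mu$ and $\dim_{H}\mu_{u,x}$ add up to $\dim_{H}\mu$ for $\mu$-a.e.\ $x$. Following Furstenberg \cite{Fu}, it is called dimension conserving for $K$ if for some $t\ge0$,
\[
t+\dim_{H}\{y\in\mathbb{R}\::\:\dim_{H}(K\cap P_{u}^{-1}\{y\})\ge t\}\ge\dim_{H}K ,
\]
where $\dim_{H}\emptyset=-\infty$. A point has dimension $0$ and a subset of $\mathbb{R}$ has dimension at most $1$, so part (1) has the following consequence.

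\begin{cor}
In the setting of Theorem \ref{T2}, for every $u\in B$ the projection $P_{u}$ is dimension conserving neither for $\mu$ nor for $K$.
\end{cor}

The idea of the proof is as follows. Put $\theta=8+i$. Every dilate $\theta^{n}K$ stays close to the lattice $\mathbb{Z}[i]$, so for $x,y\in K$ the numbers $\im(\theta^{n}(x-y))$ avoid a fixed interval around $1/2$. On the other hand, if $z\ne0$ points in a Baire typical direction, then the numbers $\im(\theta^{n}z)$ are dense in $\mathbb{R}$. Hence no chord of $K$ has such a direction, which is (1). Part (2) follows from (1) by adding up lengths.

Several ingredients come from earlier work. Producing singular measures from Pisot numbers is an idea of Erd\H{o}s \cite{E}, which Solomyak and Xu \cite{SX} carried over to complex Pisot numbers. Nazarov, Peres and Shmerkin \cite{NPS} combined it with a category argument, to obtain singular projections of a product of Cantor measures, and Rapaport brought this scheme to measures with rotations. Our $\theta$ is a complex Pisot number of degree two, although it is not a unit as required in \cite{R1}. Our Lemma \ref{L2} is a variant of \cite[Lemma 4.2]{R1}, and is proved here in full. Sets with a sequence of dilates that miss a fixed interval modulo $1$ are familiar from the theory of trigonometric series, as Rajchman's $H$-sets (see \cite{KL}). What we add is the use of such a gap, in place of the Fourier transform, to exclude chords of $K$, together with the passage from injectivity to zero length.

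The survey \cite[Section 5.1]{Fa} quotes Rapaport's example as having projections of zero length. Theorem 1.1 of \cite{R1} is, however, a statement about the measure, and we know of no earlier proof of the assertions about $K$ in (1) and (2) for an IFS as in Theorem \ref{T1}.

There are also results in the opposite direction. Rapaport \cite{R2} proved that, if $\dim\mu>1$ and $rR$ avoids a zero-dimensional set of parameters, then all projections of $\mu$ are absolutely continuous and dimension conserving. Jin and Sahlsten \cite{JS1} showed that for a self-similar set in $\mathbb{R}^{d}$, $d\ge3$, with dense rotations and dimension above $k$, every projection to a $k$-plane has positive volume and is dimension conserving. In \cite{JS2} they obtained a planar version under a simultaneous Diophantine condition on the angles and a corresponding lower bound on the dimension. Theorem \ref{T2} shows that in the plane dense rotations and dimension above $1$ imply neither conclusion.

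Section \ref{S2} describes the example and reduces Theorem \ref{T2} to two propositions. These are proved in Sections \ref{S3} and \ref{S4}.

\section{\label{S2}Construction of $K$ and $\mu$}

Set
\[
\theta=8+i,\qquad D=\{a+bi\::\:a,b\in\{-1,0,1\}\},
\]
so that $\Phi$ consists of the nine maps $\varphi_{d}(z)=(z+d)/\theta$, $d\in D$. Note that $8<|\theta|=\sqrt{65}<9$. We regard rotations as elements of $S$, and write $\theta^{-1}=rR$ with $r=1/|\theta|$ and $R\in S$. In this notation $P_{u}z=\re(z\overline{u})$. The attractor is
\[
K=\Bigl\{\sum_{k=1}^{\infty}d_{k}\theta^{-k}\::\:d_{k}\in D\Bigr\}.
\]
For each $n\ge0$ it is the union of the $9^{n}$ cylinders of level $n$,
\begin{equation}
\varphi_{d_{1}}\circ\dots\circ\varphi_{d_{n}}(K)=\theta^{-n}(g+K),\quad\text{where }g=\sum_{k=1}^{n}d_{k}\theta^{n-k}\in\mathbb{Z}[i].\label{E1}
\end{equation}
In particular,
\begin{equation}
\theta^{n}K\subset\mathbb{Z}[i]+K\quad\text{for all }n\ge0 .\label{E2}
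\end{equation}
The next lemma collects the routine properties of the example. We verify them at the end of the section.

\begin{lem}
\label{L1}The following hold.
\begin{enumerate}
\item[(a)] $R^{n}\ne1$ for all $n\ge1$.
\item[(b)] $\diam K<3/7$, and $\Phi$ satisfies the SSC.
\item[(c)] $\dim\mu=\dim_{H}K=\log9/\log|\theta|=\log81/\log65$.
\end{enumerate}
\end{lem}

Our set of directions is
\[
B=\bigl\{ u\in S\::\:\text{the sequence }(\re(\theta^{n}u))_{n\ge0}\text{ is dense in }\mathbb{R}\bigr\}.
\]

\begin{prop}
\label{P1}The set $B$ is a dense $G_{\delta}$ subset of $S$, and $P_{u}$ is injective on $K$ for every $u\in B$.
\end{prop}

\begin{prop}
\label{P2}For every $u\in B$ we have $\mathcal{L}(P_{u}K)=0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T2}]
Given the lemma and the two propositions, only the claims about $P_{u}\mu$ and $\mu_{u,x}$ remain. Let $u\in B$. The measure $P_{u}\mu$ is carried by the null set $P_{u}K$, so it is singular. Since $\int\mu_{u,x}(K)\,d\mu(x)=\mu(K)=1$, for $\mu$-a.e.\ $x\in K$ the measure $\mu_{u,x}$ is carried by $K\cap P_{u}^{-1}\{P_{u}x\}$. By injectivity this set is $\{x\}$.
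\end{proof}

\begin{proof}[Proof of Lemma \ref{L1}]
(a) We have $\theta^{2}-\theta=55+15i$, so by induction $\theta^{n}\equiv\theta$ modulo $5\mathbb{Z}[i]$ for all $n\ge1$. Thus $\im(\theta^{n})\equiv1\pmod5$, and $\theta^{n}$ is not real.

(b) The series representation of $K$ gives
\[
\diam K\le\frac{\diam D}{|\theta|-1}<\frac{2\sqrt{2}}{7}<\frac{3}{7}.
\]
Translates of $K$ by distinct Gaussian integers are therefore more than $4/7$ apart. In particular the sets $\varphi_{d}(K)=\theta^{-1}(d+K)$ are pairwise disjoint.

(c) By the SSC the cylinders of level $n$ are pairwise disjoint, and each has mass $9^{-n}$. By (\ref{E1}) they have diameter less than $3r^{n}/7$ and are more than $4r^{n}/7$ apart. So the disc of radius $r^{n}/2$ about any point of $K$ has mass exactly $9^{-n}$. Hence $\mu$ has local dimension $\log9/\log|\theta|$ at every point of $K$, which gives (c).
\end{proof}

\section{\label{S3}Proof of Proposition \ref{P1}}

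\begin{lem}
\label{L2}For every nonempty open interval $J\subset\mathbb{R}$, the set
\[
U_{J}=\{u\in S\::\:\re(\theta^{n}u)\in J\text{ for some }n\ge0\}
\]
is open and dense in $S$.
\end{lem}

\begin{proof}
It is a union of open sets. Fix $t\in J$, and for $n$ so large that $r^{n}|t|\le1$ put
\[
w_{n}=r^{n}t+i\sqrt{1-r^{2n}t^{2}}\in S .
\]
Since $\theta^{n}R^{n}=r^{-n}$ we have $\re(\theta^{n}R^{n}w_{n})=t$, so $R^{n}w_{n}\in U_{J}$. By Lemma \ref{L1}(a), every point of $S$ is a subsequential limit of $(R^{n})$. As $w_{n}\to i$, the same is true of $(R^{n}w_{n})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
The set $B$ is the intersection of the sets $U_{J}$ over all $J$ with rational endpoints. By Lemma \ref{L2} and Baire's theorem it is a dense $G_{\delta}$.

Let $u\in B$, and let $x,y\in K$ satisfy $P_{u}x=P_{u}y$. Then $x-y=ihu$ for some $h\in\mathbb{R}$. By (\ref{E2}) and Lemma \ref{L1}(b), for all $n\ge0$,
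\[
h\cdot\re(\theta^{n}u)=\im(\theta^{n}x-\theta^{n}y)\in\mathbb{Z}+\im(K-K)\subset\mathbb{Z}+[-\tfrac{3}{7},\tfrac{3}{7}].
\]
So the sequence on the left never enters the interval $(\frac{3}{7},\frac{4}{7})$. If $h$ were nonzero this sequence would be dense in $\mathbb{R}$, because $u\in B$. Hence $h=0$ and $x=y$.
\end{proof}

\section{\label{S4}Proof of Proposition \ref{P2}}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $u\in B$ and $n\ge1$, and put $v=R^{n}u$. Since
\[
\re(\theta^{n+k}v)=r^{-n}\re(\theta^{k}u)\quad\text{for all }k\ge0,
\]
we have $v\in B$. By Proposition \ref{P1} and the SSC, the $9^{n}$ cylinders of level $n$ have pairwise disjoint images under $P_{v}$. For $z\in\mathbb{C}$,
\[
P_{v}(\theta^{-n}z)=\langle r^{n}R^{n}z,R^{n}u\rangle=r^{n}P_{u}z ,
\]
so by (\ref{E1}) each of these images is a translate of the compact set $r^{n}P_{u}K$. Therefore
\[
(9r)^{n}\,\mathcal{L}(P_{u}K)=\mathcal{L}(P_{v}K)\le\diam K .
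\]
Since $9r>1$ and $n$ is arbitrary, $\mathcal{L}(P_{u}K)=0$.
\end{proof}

\begin{rem}
The dimension in Theorem \ref{T2} can be made as close to $2$ as we wish. For an integer $m\ge1$ take
\[
\theta=10m-2+i,\qquad D=\{a+bi\::\:a,b\in\mathbb{Z},\ |a|,|b|\le m\}.
\]
Then $\theta\equiv8+i$ modulo $5\mathbb{Z}[i]$, and
\[
\frac{\diam D}{|\theta|-1}<\frac{2\sqrt{2}\,m}{10m-3}\le\frac{2\sqrt{2}}{7},\qquad|D|=(2m+1)^{2}\ge10m-1>|\theta| .
\]
All the proofs above therefore apply, with $|D|$ in place of $9$. The dimension $\log|D|/\log|\theta|$ tends to $2$ as $m\to\infty$.
\end{rem}

\end{document}
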